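\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Te}{\Theta}
\newcommand{\ws}{\widetilde{\sigma}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\BF}{\overline{F}{}}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
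\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Testing the rank of the volatility process without a regular square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random perturbation test of Jacod and Podolskij for the maximal rank of a diffusion matrix $c$ was justified under regularity assumptions on a square root of $c$. They left open whether assumptions on $c$ itself suffice. We prove that they do, for the same statistic, with no spectral gap and no restriction on how the rank varies. The estimator is consistent as soon as $c$ is a continuous It\^o semimartingale and all coefficients are locally bounded. The central limit theorem holds if, in addition, the drift and the joint diffusion matrix of the process and $c$ are semimartingales. Two examples show that neither the boundedness nor the additional regularity can be removed.
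\end{abstract}

\section{Introduction}

A continuous $d$-dimensional It\^o semimartingale $dX_t=b_t\,dt+\sigma_t\,dW_t$ determines its diffusion matrix $c=\sigma\sigma^*$, but not $\sigma$. The maximal rank $R_T$ of $c$ on a time interval $[0,T)$ is the number of Brownian motions needed to describe the path. We consider inference on $R_T$ from the observations $X_{i\De_n}$, $i\De_n\le T$, as $\De_n\to0$.

Jacod, Lejay and Talay \cite{JLT} introduced determinant statistics for this problem and obtained consistent threshold estimators. Jacod and Podolskij \cite{JP} added a small simulated Brownian motion to the data and compared squared determinants at two frequencies. This gave an estimator with a feasible central limit theorem, and tests of $R_T=r$ with exact asymptotic level. Their Assumption (H) asks that $b$, $\sigma$ and the volatility of $\sigma$ be continuous It\^o semimartingales. In \cite[Remark 2.1]{JP} they raise, and leave open, the problem of replacing the condition on $\sigma$ by one on $c$. The difference matters, because square roots are singular where the rank drops. For instance, (H) excludes square-root variance processes of small dimension.

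The extension to noisy data by Fissler and Podolskij \cite{FP} keeps (H). Rei{\ss} and Winkelmann \cite{RW} do place their assumptions on $c$. They use a different statistic, based on eigenvalues, and obtain optimal detection rates for deterministic or independent volatility. Their critical values are conservative and involve a regularity bound, which they estimate in a class of stochastic volatility models. Steck \cite{St} adds an adapted drift to the model with deterministic $c$. These works do not give the limit theorem of \cite{JP} under assumptions on $c$.

We prove that theorem under assumptions which involve only drifts and brackets, and which are strictly weaker than (H). The main difficulty is at times where the $r$-th eigenvalue of $c$ is close to zero. There the range of $c$ can change completely between two observations, and the moment estimates of \cite{JP} are not available. We bound each determinant pathwise by a product of $d$ exponential martingales, one for each eigenvalue. We then show that an eigenvalue of size $y$ moves appreciably in only $O(1/y)$ blocks of observations. The two facts together make the singular blocks negligible. On the other blocks we compare expectations through a backward equation, so that only brackets enter the bias.

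The statistic, and the use of a sign symmetry to cancel the leading bias, are due to \cite{JP}. The logarithm of a determinant is a classical potential for self-normalized martingales, see \cite{LW}. Lemma \ref{tangent} is a non-Markovian form of the boundary conditions for stochastic invariance in \cite{ABI}.

Section 2 gives the assumptions and the statistic, and Section 3 the limit theorems and tests. Section 4 contains the counterexamples and an extension to jumps of $X$. The proofs are in Section 5. Numbered references to \cite{JP} follow its arXiv version.

\section{Model, assumptions and the random perturbation}

\subsection{The setting and the assumptions}

We work on a filtered space $(\Omega,\f,(\f_t),\PP)$ satisfying the usual conditions. Let $\mathcal S$ be the space of symmetric $d\times d$ matrices. All norms are Euclidean.
\medskip

\noindent{\bf Assumption (C1):} We have
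\[
X_t=X_0+\int_0^tb_s\,ds+M^X_t,\qquad c_t=c_0+\int_0^t\mu_s\,ds+M^c_t,\qquad \langle M^X\rangle_t=\int_0^tc_s\,ds,
\]
where $(M^X,M^c)$ is a continuous $\R^d\times\mathcal S$-valued local martingale with bracket $\int_0^ta_s\,ds$. The processes $b,\mu,a$ are progressively measurable and locally bounded.
\medskip

\noindent{\bf Assumption (C2):} The pair $\Te=(b,a)$ has a version of the form $\Te'+\Te''$. Here $\Te'$ is a semimartingale, and $\Te''$ is an adapted process whose modulus of continuity on each compact interval is a.s.\ $o(\sqrt h)$ as $h\to0$.
\medskip

The semimartingale $\Te'$ is arbitrary: it may jump and need not be of It\^o type. We write
\[
r_t=\rank(c_t),\qquad R_T=\sup_{t<T}r_t,\qquad\Omega^r_T=\{R_T=r\}.
\]
Since $c$ is continuous, $\{t<T:r_t=R_T\}$ is nonempty and open in $[0,T)$.

\begin{rem}\rm
Under (H), It\^o's formula gives (C1), and $a$ is a polynomial in $\sigma$ and its volatility, so (C2) holds. For an SDE, (C1) and (C2) hold if $b$ is a $C^2$ function of $X$ and $c$ is a $C^3$ function of $X$. They also hold in every affine diffusion model.

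To see that (H) is strictly stronger, let $c_t=V_t\,ee^*$, with $e$ a unit vector and $V$ a squared Bessel process of dimension $\delta\in(0,1)$. Take $b=0$ and a constant correlation between the driving Brownian motions of $X$ and $V$. Then $a$ is linear in $V$, so our assumptions hold. Under (H) we would have $V=\|s\|^2$ with $s=\sigma^*e$ and $ds_t=k_t\,dt+v_t\,dW_t$, where $k$ is locally bounded. Comparing brackets gives $\|v\|\ge1$ on $\{V>0\}$. Comparing drifts then gives $\delta\ge1-2\sqrt V\|k\|$ there. This is impossible, because $V$ reaches $0$. \hfill$\Box$
\end{rem}

\subsection{The test statistic}

Fix an invertible $d\times d$ matrix $\ws$. Let $W'$ be a $d$-dimensional Brownian motion, defined on a product extension and independent of $\f$. Put $t_i=2id\De_n$. For $\ka=1,2$ let $Z^{n,\ka}=X+\sqrt{\ka\De_n}\,\ws W'$ and
\[
f^{n,\ka}_i=\det\bigg[\frac{Z^{n,\ka}_{t_i+j\ka\De_n}-Z^{n,\ka}_{t_i+(j-1)\ka\De_n}}{\sqrt{\ka\De_n}}\bigg]_{j\le d}^2,\qquad
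S^{n,\ka}_t=2d\De_n\sum_{i=0}^{[t/2d\De_n]-1}f^{n,\ka}_i .
\]
Here $[x_j]_{j\le d}$ is the matrix with columns $x_j$. The estimator of $R_T$ and its variance estimator are
\[
\wR(n,T)=d-\log_2\frac{S^{n,2}_T}{S^{n,1}_T},\qquad
V(n,T)=\frac{4d^2\De_n}{(S^{n,1}_T\log2)^2}\sum_{i=0}^{[T/2d\De_n]-1}\big(f^{n,1}_i-2^{\wR(n,T)-d}f^{n,2}_i\big)^2 .
\]
These are the statistics of \cite{JP}, with the normalization used in the proofs of that paper.

\section{The asymptotic results and tests for the maximal rank}

\subsection{Notation}

Let $\gamma_r(A,A')$ be the coefficient of $h^{d-r}$ in $\det(A+hA')$. Consider a value $\Te=(b,a)$, and let $c$ be the $\R^d$-block of $a$, with pseudo-inverse $c^+$. Let $(x,\eta)$ be an $\R^d\times\mathcal S$-valued Brownian motion with covariance $a$, and $\overline W'$ an independent standard one in $\R^d$. We set
\[
z^\ka_u=bu+\int_0^u\eta_v\,c^+dx_v+\sqrt\ka\,\ws\overline W'_u,\qquad
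\BF^\ka(\Te)=\ka^{r-2d}\gamma_r\big([x_{j\ka}-x_{(j-1)\ka}]_{j\le d},[z^\ka_{j\ka}-z^\ka_{(j-1)\ka}]_{j\le d}\big)^2 .
\]
By Brownian scaling, $\BF^1(\Te)$ and $\BF^2(\Te)$ have the same law. We denote by $\Ga_r(\Te)$ their mean, by $\Ga'_r(\Te)$ their variance and by $\Ga''_r(\Te)$ their covariance. The next statement is the counterpart of \cite[Lemma 3.1]{JP}.

\begin{lem}\label{positive}
If $\rank(c)<r$, then $\BF^\ka(\Te)=0$. If $\rank(c)=r$, then $\Ga_r(\Te)>0$ and $\Ga_r'(\Te)>\Ga_r''(\Te)$.
\end{lem}

\subsection{The limiting results}

Define
\[
S(r)_t=\int_0^t\Ga_r(\Te_s)\,ds,\qquad
U(r)^{n,\ka}=\frac1{\sqrt{\De_n}}\Big(\frac{S^{n,\ka}}{(\ka\De_n)^{d-r}}-S(r)\Big).
\]

\begin{theo}\label{LLN}
Assume (C1). On the set $\{R_T\le r\}$ we have $(\ka\De_n)^{r-d}S^{n,\ka}_t\toop S(r)_t<\infty$, uniformly in $t\le T$. Consequently $\wR(n,T)\toop R_T$.
\end{theo}

Our main result follows. Stable convergence always refers to $\f$, which does not contain $W'$.

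\begin{theo}\label{CLT}
Assume (C1) and (C2). In restriction to $\{R_T\le r\}$, the processes $(U(r)^{n,1},U(r)^{n,2})$ converge stably in law on $[0,T]$. Conditionally on $\f$, the limit is a continuous centered Gaussian martingale with covariance
\begin{equation}\label{cov}
2d\int_0^t\begin{pmatrix}\Ga_r'(\Te_s)&\Ga_r''(\Te_s)\\ \Ga_r''(\Te_s)&\Ga_r'(\Te_s)\end{pmatrix}ds .
\end{equation}
\end{theo}

\begin{cor}\label{feasible}
Assume (C1) and (C2). On $\Omega^r_T$ we have
\[
V(n,T)\toop\frac{4d}{(S(r)_T\log2)^2}\int_0^T(\Ga_r'-\Ga_r'')(\Te_s)\,ds>0 .
\]
Moreover, $(\wR(n,T)-R_T)/\sqrt{\De_nV(n,T)}$ converges stably in law to a standard normal variable independent of $\f$.
\end{cor}

\subsection{Tests for the maximal rank}

Let $z_\alpha$ be the two-sided standard normal quantile, and consider the critical region
\[
\big\{|\wR(n,T)-r|>z_\alpha\sqrt{\De_nV(n,T)}\big\}.
\]
By Corollary \ref{feasible}, its conditional probability given any non-null $\f$-measurable subset of $\Omega^r_T$ tends to $\alpha$. Given any non-null $\f$-measurable subset of the complement, it tends to $1$. One-sided tests are handled in the same way. Thus the maximal rank tests of \cite{JP} are valid under (C1) and (C2). Under (C1) alone, the integer nearest to $\wR(n,T)$ equals $R_T$ with probability tending to $1$.

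\section{On the assumptions}

One might hope that Corollary \ref{feasible} holds whenever $c$ is a continuous It\^o semimartingale, with nothing else assumed. This is false.

\begin{prop}\label{sharp}
Let $\ws$ be the identity, and let $\De_n\to0$ be any sequence.

a) Let $p\ge2$ and $d>2p$. There is a deterministic, absolutely continuous $c$, with $c'\in L^p$ and $R_T=1$, such that for $b=0$ we have $\wR(n,T)\toop+\infty$ along a subsequence.

b) Let $d=1$ and $c=0$. There is a deterministic drift $b$, H\"older continuous of order $1/2$, such that along a subsequence $(\wR(n,T)-R_T)/\sqrt{\De_nV(n,T)}$ converges in law to $\mathcal N(m,1)$ with $m>0$.
\end{prop}

In a) all assumptions hold except the local boundedness of $\mu$. So no condition $\mu\in L^p$ with $p<\infty$, and no H\"older condition on $c$ of order less than $1$, is sufficient in all dimensions, even for consistency. In b) Assumption (C1) holds. So (C2) cannot be dropped, and its $o(\sqrt h)$ cannot be replaced by $O(\sqrt h)$. Both statements concern the estimator $\wR(n,T)$, not every possible estimator.

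The continuity of $X$, on the other hand, can be relaxed by trimming.

\begin{prop}\label{jumps}
Assume (C1) and let $0<\beta<\nu<1$. Suppose that we observe $X+\mathcal J$, where $\mathcal J$ is $\f$-measurable, is the sum of its jumps, and satisfies $\sum_{s\le T}\|\De\mathcal J_s\|^\beta<\infty$ a.s. Compute $f^{n,\ka}_i$ from $X+\mathcal J$, and delete from all sums the $[\De_n^{-\nu}]$ indices with the largest values of $f^{n,1}_i+f^{n,2}_i$. Then $\wR(n,T)\toop R_T$. If (C2) holds and $\nu<1/2$, then Corollary \ref{feasible} remains true.
\end{prop}

Jumps of $c$ and observation noise are not covered by our results.

\section{Proofs}

Subsections 5.1 and 5.2 collect facts about $c$ and $\BF^\ka$. Subsection 5.3 disposes of the blocks on which $c$ is nearly of rank less than $r$, or moves too much. Subsection 5.4 puts the other blocks in a normal form and proves Theorem \ref{LLN}. The bias is treated in Subsection 5.5, which is the first place where (C2) is needed. The remaining proofs are in Subsections 5.6 and 5.7.

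We fix $r$ and $T$, take $n$ large, and write $\De=\De_n$. Block $i$ is $[t_i,t_{i+1}]$, and sums over $i$ run over the blocks contained in $[0,T]$. We write $\E_i,\PP_i$ for conditioning on the past at time $t_i$, including that of $W'$. Constants are denoted by $K$. The eigenvalues of a matrix are $\la_1\ge\dots\ge\la_d$, and $\la_0=1$. A scalar added to a matrix stands for that multiple of the identity $I$.

\subsection{Localization and two lemmas on the diffusion matrix}

After enlarging $(\Omega,\f)$ we have $(M^X,M^c)=\int a^{1/2}dB$ for a Brownian motion $B$ independent of $W'$. We denote the columns of $a^{1/2}$ by $(\sigma^l,w^l)\in\R^d\times\mathcal S$.

Let $S\le\inf\{t:r_t>r\}$ be a stopping time before which $b,\mu,a,c$ are bounded. From time $S$ on, replace $b$ and $\mu$ by $0$, $c$ by $c_S$, and $a$ by ${\rm diag}(c_S,0)$. On $\{S=0\}$ replace $c$ by $0$. We can choose $S$ so that $S\ge T$ on $\{R_T\le r\}$, up to an event of arbitrarily small probability. Hence we may and do assume that
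\[
b,\mu,a,c\ \text{ are bounded, and }\ r_t\le r\ \text{ for all }t .
\]
Under (C2), split $\Te'$ into a local martingale with bounded jumps and a process of finite variation, and decrease $S$ further. We may then assume that
\begin{equation}\label{dec}
\Te=M+A+\Te'',
\end{equation}
where $M$ is a bounded martingale, $A$ is bounded and has total variation at most $K$, and $\Te''$ has $\frac12$-H\"older norm at most $K$. By dominated convergence, the oscillation of $\Te''$ on a block is $o(\sqrt\De)$ in $L^2$, uniformly in $i$. With Doob's inequality this gives
\begin{equation}\label{osc}
\sum_i\E\,\delta_i^2\le K,\qquad\text{where }\ \delta_i=\sup_{s\in[t_i,t_{i+1}]}\|\Te_s-\Te_{t_i}\| .
\end{equation}

\begin{lem}\label{tangent}
For almost all $(\omega,s)$, all $v\in\ker c_s$ and all $u\in\R^d$,
\[
\sum_l(u^*w^l_sv)^2\le K\|v\|^2\,u^*c_su .
\]
\end{lem}

\proof Fix $H\subset\{1,\dots,d\}$ and a rational vector $z$ indexed by $H^c$. For $x\in\mathcal S$ with $x_{HH}$ positive definite, let $v(x)$ have coordinates $z$ on $H^c$ and $-x_{HH}^{-1}x_{HH^c}z$ on $H$. Put $h(x)=v(x)^*xv(x)$. With $v=v(x)$,
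\[
Dh(x)[w]=v^*wv,\qquad D^2h(x)[w,w]=-2(wv)_H^*\,x_{HH}^{-1}(wv)_H .
\]
After multiplying $h$ by a smooth nonnegative cut-off, $Y=h(c)$ is a nonnegative continuous It\^o semimartingale. By Tanaka's formula, $\int1_{\{Y=0\}}dY$ is increasing. So almost everywhere on $\{Y=0\}$ the volatility of $Y$ vanishes and its drift is nonnegative. Countably many cut-offs cover the domain of $h$.

At time $s$, choose $H$ with $r_s$ elements such that $(c_s)_{HH}$ is invertible. Then the vectors $v(c_s)$ are dense in $\ker c_s$. So for almost all $(\omega,s)$ and all $v\in\ker c_s$,
\[
v^*w^lv=0,\qquad\sum_l(w^lv)_H^*\,c_{HH}^{-1}(w^lv)_H\le v^*\mu v\le K\|v\|^2 .
\]
Write $u=u'+v'$, with $u'$ supported by $H$ and $v'\in\ker c_s$. By polarization $v'^*w^lv=0$. Since $u^*cu=u_H'^*c_{HH}u'_H$, the Cauchy--Schwarz inequality concludes. \qed

For $y>0$ we measure the motion of $c$ at scale $y$ by
\[
\alpha^y_s=\sum_l\big\|(y+c_s)^{-1/2}w^l_s(y+c_s)^{-1/2}\big\|^2,\qquad
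\rho^y_i(s)=\big\|(y+c_{t_i})^{-1/2}(c_s-c_{t_i})(y+c_{t_i})^{-1/2}\big\| .
\]
We set
\[
\tau^y_i=t_{i+1}\wedge\inf\Big\{s\ge t_i:\ \rho^y_i(s)\ge\tfrac16\ \text{ or }\int_{t_i}^s\alpha^y_u\,du\ge1\Big\},\qquad
\A^y_i=\int_{t_i}^{\tau^y_i}\alpha^y_s\,ds,
\]
and $\rho^y_i=\sup_{s\in[t_i,\tau^y_i]}\rho^y_i(s)$. On $[t_i,\tau^y_i]$ we have
\begin{equation}\label{compare}
\tfrac56(y+c_{t_i})\le y+c_s\le\tfrac76(y+c_{t_i}).
\end{equation}

\begin{lem}\label{activity}
For $y\ge\De/2$,
\begin{gather}
\E_i(\rho^y_i)^2+\PP_i(\tau^y_i<t_{i+1})\le K\big(\E_i\A^y_i+\De^2/y^2\big),\label{act1}\\
\sum_i\E\A^y_i+\sum_i\PP(\tau^y_i<t_{i+1})\le K/y .\label{act2}
\end{gather}
\end{lem}

\proof Consider the process inside the norm which defines $\rho^y_i(s)$. Its drift is at most $K/y$. By \eqref{compare}, its bracket at $\tau^y_i$ is at most $K\A^y_i$. Doob's and Markov's inequalities give \eqref{act1}. Next, It\^o's formula yields
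\[
0\le\E\log\det(I+c_T/y)=\E\log\det(I+c_0/y)+\E\int_0^T\Big(\tr\big((y+c_s)^{-1}\mu_s\big)-\tfrac12\alpha^y_s\Big)ds .
\]
Hence $\E\int_0^T\alpha^y_s\,ds\le K/y$. Summing \eqref{act1} over the $O(1/\De)$ blocks gives \eqref{act2}. \qed

\subsection{A normal form and the proof of Lemma \ref{positive}}

Let $\theta=(\Xi,p,m)$. The \emph{model process} with parameter $\theta$ is $V=(\xi,\zeta,\chi)$, defined as follows. The pair $(\xi,\zeta)$ is a Brownian motion in $\R^r\times\R^{(d-r)\times r}$ with covariance $\Xi$. The last component is $\chi=\int\zeta\,d\xi+\psi$, where $\psi$ is an independent Brownian motion in $\R^{d-r}$ with drift $p$ and covariance $\ka m$. Put
\[
\Phi^\ka(V)=\ka^{r-2d}\det\bigg[\begin{pmatrix}\xi_{j\ka}-\xi_{(j-1)\ka}\\ \chi_{j\ka}-\chi_{(j-1)\ka}\end{pmatrix}\bigg]_{j\le d}^2,\qquad\Ga^0(\theta)=\E\,\Phi^\ka(V).
\]
The function $\Ga^0$ is a polynomial. By scaling it does not depend on $\ka$.

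Let $c^0\ge0$ have rank $r$. Its \emph{frame} consists of the diagonal matrix $\Lambda$ of its positive eigenvalues, the $d\times r$ matrix $J$ of corresponding orthonormal eigenvectors multiplied by $\Lambda^{-1/2}$, and a $d\times(d-r)$ matrix $P$ whose columns are an orthonormal basis of $\ker c^0$. Frames are chosen measurably.

Consider $\Te=(b,a)$ such that $\rank(c)=r$ and $g=J^*cJ$ is invertible. Define
\begin{equation}\label{frame}
\varphi=P^*cJg^{-1},\qquad\Pi=P^*-\varphi J^*,\qquad
\vartheta(\Te)=\big({\rm Cov}(J^*x_1,\Pi\eta_1Jg^{-1}),\ \Pi b,\ \Pi\ws\ws^*\Pi^*\big),
\end{equation}
where Cov is the full covariance matrix of the pair. We have $\Pi cJ=0$, and the columns of $cJ$ span the range of $c$. So $\Pi c=0$.

The square matrix with row blocks $J^*$ and $\Pi$ has determinant $\pm(\det\Lambda)^{-1/2}$. Multiplying $A+hA'$ by it, we find
\[
\gamma_r(A,A')^2=\det\Lambda\ \det\begin{pmatrix}J^*A\\ \Pi A'\end{pmatrix}^2\qquad\text{whenever }\Pi A=0 .
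\]
Also, $c^+-Jg^{-1}J^*$ maps the range of $c$ into its kernel, and it vanishes if $c=c^0$. Suppose that $c=c^0$, or that $\Te$ satisfies the conclusion of Lemma \ref{tangent}. In both cases $\Pi\eta\,c^+dx=\Pi\eta Jg^{-1}J^*dx$. Therefore $V=(J^*x,\Pi\eta Jg^{-1},\Pi z^\ka)$ is a model process with parameter $\vartheta(\Te)$, and
\begin{equation}\label{normal}
\BF^\ka(\Te)=\det\Lambda\ \Phi^\ka(V),\qquad\Ga_r(\Te)=\det\Lambda\ \Ga^0(\vartheta(\Te)).
\end{equation}

\noindent{\bf Proof of Lemma \ref{positive}.} If $\rank(c)<r$, any $r$ increments of $x$ are linearly dependent, so $\BF^\ka=0$. If $\rank(c)=r$, use \eqref{normal} with $c^0=c$. Then $\xi$ is a standard Brownian motion, and $\psi$ is nondegenerate and independent of $(\xi,\zeta)$. So every increment of $(\xi,\chi)$ has a density, conditionally on the past. It follows that $\BF^\ka>0$ a.s.

Now condition on the past at time $2d-1$. This fixes $\BF^1$. The determinant in $\BF^2$ is then a nonconstant affine function of the last unit increment, so its conditional law has no atom. Hence $\BF^1\ne\BF^2$ a.s., and $2(\Ga_r'-\Ga_r'')=\E(\BF^1-\BF^2)^2>0$. \qed

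In the frame of $c_s$, Lemma \ref{tangent} shows that $\vartheta(\Te_s)$ is bounded. So for almost all $(\omega,s)$ and all $q\ge1$,
\begin{equation}\label{mom}
\overline\E\,\BF^\ka(\Te_s)^q\le K_q\big(\la_1(c_s)\cdots\la_r(c_s)\big)^q\le K_q\la_r(c_s)^q,
\end{equation}
where $\overline\E$ integrates only the auxiliary Brownian motions. Under (C2), $\Te$ is right-continuous. Moreover, the rank is locally constant and the kernel is continuous near any time with $r_s=r$. So under (C2) the conclusion of Lemma \ref{tangent} holds at every such time, and \eqref{mom} holds at all times.

\subsection{The singular blocks}

Put
\[
F^\ka_i=\frac{f^{n,\ka}_i}{(\ka\De)^{d-r}}\quad(\ka=1,2),\qquad F^0_i=\frac1{2d\De}\int_{t_i}^{t_{i+1}}\Ga_r(\Te_s)\,ds .
\]
Uniformly in $t\le T$,
\begin{equation}\label{U}
U(r)^{n,\ka}_t=2d\sqrt\De\sum_{i:\,t_{i+1}\le t}(F^\ka_i-F^0_i)+O(\sqrt\De).
\end{equation}
For $k\le r$, let $y_{k,i}$ be the power of $2$ with $y_{k,i}\le\la_k(c_{t_i})+\De<2y_{k,i}$, and let $\tau_{k,i}=\tau_i^{y_{k,i}}$. We abbreviate $y_i=y_{r,i}$ and $\tau_i=\tau_{r,i}$. Block $i$ is \emph{regular} if $y_i\ge\De^{3/4}$. It is \emph{good} if it is regular and $\tau_i=t_{i+1}$. When $r=0$ all blocks are good.

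For $s$ in block $i$ and $\ka=1,2$ define
\[
Y^j_s=\frac{Z^{n,\ka}_{s\wedge(t_i+j\ka\De)}-Z^{n,\ka}_{s\wedge(t_i+(j-1)\ka\De)}}{\sqrt\De},\qquad
N_s=\De+c_s+\sum_{j=1}^dY^j_sY^{j*}_s .
\]
Let $D_i$ be the maximum of $\De^{r-d}\det N_s$ over the block and over $\ka$. The determinant is monotone on nonnegative matrices. With \eqref{mom}, this gives $F^\ka_i\le KD_i$ for $\ka=0,1,2$. The following lemma is the key estimate.

\begin{lem}\label{key}
For every $\delta>0$ we have $\max_iD_i=O_\PP(\De^{-\delta})$. Moreover,
\[
\sum_{i\ {\rm not\ good}}D_i=O_\PP(\De^{-1/3}).
\]
\end{lem}

\proof Fix $\ka$ and put $\ell=\log(1/\De)$.

{\bf 1)} Let $e_1,\dots,e_d$ be orthonormal eigenvectors of $c_s$, in decreasing order of the eigenvalues. Apply the Gram--Schmidt procedure for the scalar product $u^*N_sv$ to $e_{r+1},\dots,e_d,e_1,\dots,e_r$, in this order. Call the result $f_{r+1},\dots,f_d,f_1,\dots,f_r$. These vectors can be chosen predictable. They satisfy
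\[
f_k\in\ker c_s\quad(k>r),\qquad f_k\in{\rm span}(e_1,\dots,e_k,e_{r+1},\dots,e_d)\quad(k\le r).
\]
Each $f=f_k$ has $f^*(\De+c_s)f\le1$ and $|f^*Y^j_s|\le1$. The diffusion matrix of $Z^{n,\ka}$ is at most $K(\De+c_s)$. So the drift of $\int f^*dN\,f$ is at most $K/\De$. Its martingale part $L^k$, started at $t_i$, satisfies
\begin{equation}\label{Lk}
d\langle L^k\rangle_s\le\Big(2\sum_l(f_k^*w^l_sf_k)^2+\frac K\De\Big)ds .
\end{equation}
For $W\in\mathcal S$ we have
\[
\tr(N^{-1}W)=\sum_kf_k^*Wf_k,\qquad\tr\big((N^{-1}W)^2\big)=\sum_{j,k}(f_j^*Wf_k)^2\ge\sum_k(f_k^*Wf_k)^2 .
\]
It\^o's formula for $\log\det N$ therefore gives, on block $i$,
\begin{equation}\label{product}
\det N_s\le K\det(\De+c_{t_i})\prod_{k=1}^d\mathcal E^k_s,\qquad\mathcal E^k=\exp\big(L^k-\tfrac12\langle L^k\rangle\big).
\end{equation}

{\bf 2)} If $k>r$, then $f_k^*w^lf_k=0$ by Lemma \ref{tangent}. So $\langle L^k\rangle\le K$ on the whole block.

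Let $k\le r$, $y=y_{k,i}$ and $s\le\tau_{k,i}$. Write $f_k=u+v$, with $u\in{\rm span}(e_1,\dots,e_k)$ and $v\in{\rm span}(e_{r+1},\dots,e_d)$. Then $u^*(\De+c_s)u\le1$ and $\|v\|^2\le1/\De$. By \eqref{compare}, $\la_k(c_s)+\De\ge2y/3$. Hence $y\|u\|^2\le3/2$ and $u^*(y+c_s)u\le5/2$. Lemma \ref{tangent} yields
\[
\sum_l(f_k^*w^lf_k)^2\le2\sum_l(u^*w^lu)^2+8\sum_l(u^*w^lv)^2\le K\alpha^y_s+\frac K\De .
\]
By \eqref{Lk} and the definition of $\tau_{k,i}$, we get $\langle L^k\rangle\le K$ up to time $\tau_{k,i}$.

Now apply the exponential inequality for continuous martingales and a union bound. With probability tending to $1$, for all $i$, we have $\mathcal E^k\le e^{K\sqrt\ell}$ on the whole block if $k>r$, and up to time $\tau_{k,i}$ if $k\le r$.

{\bf 3)} For $k\le r$ set
\[
G_{k,i}=\sup_{s\in[\tau_{k,i},t_{i+1}]}\frac{\mathcal E^k_s}{\mathcal E^k_{\tau_{k,i}}},\qquad
H_{k,i}=y_{k,i}\,G_{k,i}\,1_{\{\tau_{k,i}<t_{i+1}\}},\qquad H=\sum_{k,i}H_{k,i}.
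\]
Given the past at $\tau_{k,i}$, the probability that $G_{k,i}>x$ is at most $1/x$, by the maximal inequality for nonnegative supermartingales. So all $G_{k,i}$ are at most $\De^{-2}$ with probability tending to $1$. Also, the conditional mean of $G_{k,i}\wedge\De^{-2}$ is at most $1+2\ell$. The variables $y_{k,i}$ take $O(\ell)$ possible values $y$, all larger than $\De/2$. By \eqref{act2},
\[
\E\sum_iy_{k,i}\,(G_{k,i}\wedge\De^{-2})\,1_{\{\tau_{k,i}<t_{i+1}\}}\le K\ell\sum_yy\sum_i\PP(\tau^y_i<t_{i+1})\le K\ell^2 .
\]
Thus $H=O_\PP(\ell^2)$.

{\bf 4)} We have $\det(\De+c_{t_i})\le K\De^{d-r}\prod_{k\le r}y_{k,i}$. By \eqref{product} and Step 2, with probability tending to $1$,
\[
\De^{r-d}\det N_s\le e^{K\sqrt\ell}\prod_{k\le r}y_{k,i}G_{k,i}\qquad\text{for all $i$ and all $s$ in block $i$.}
\]
Each factor $y_{k,i}G_{k,i}$ is at most $K+H$, which proves the first claim. If block $i$ is not good, then $y_{r,i}G_{r,i}\le\De^{3/4}+H_{r,i}$. The sum over these blocks is therefore at most $e^{K\sqrt\ell}(K+H)^{r-1}(K\De^{-1/4}+H)$. This proves the second claim. \qed

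\subsection{The regular blocks and the proof of Theorem \ref{LLN}}

Fix a regular block $i$ and drop its index. Thus $t=t_i$, $y=y_i$, $\tau=\tau_i$, and $\alpha,\rho,\A$ are taken at scale $y$. We have $y/2\le\la_r(c_t)<2y$. Let $(\Lambda,J,P)$ be the frame of $c_t$. For $s\in[t,\tau]$ let $g_s,\varphi_s,\Pi_s$ be given by \eqref{frame} with $c=c_s$. The operator norm of $(y+c_t)^{1/2}J$ is at most $\sqrt3$, and $(y+c_t)^{1/2}P=\sqrt y\,P$. Hence
\begin{equation}\label{bounds}
\|g_s-I\|\le3\rho\le\tfrac12,\quad\|J\|\le K/\sqrt y,\quad\|\varphi_s\|\le K\sqrt y,\quad\|\Pi_s\|\le K,\quad\det\Lambda\le Ky .
\end{equation}
In particular $g_s$ is invertible and $r_s=r$. It\^o's formula, applied to $\varphi g=P^*cJ$, gives
\[
d\varphi=\sum_l\varphi^l\,dB^l+\Big(\Pi\mu J-\sum_l\varphi^lg^l\Big)g^{-1}ds,\qquad\varphi^l=\Pi w^lJg^{-1},\quad g^l=J^*w^lJ .
\]
The rows of $\Pi_s$ lie in $\ker c_s$. So Lemma \ref{tangent} and \eqref{compare} yield
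\begin{equation}\label{coef}
\sum_l\|\varphi^l\|^2\le K,\qquad\sum_l\|g^l\|^2\le K\alpha .
\end{equation}

We now change time by $s=t+u\De$, $u\in[0,2d]$. Let $\bar\tau=(\tau-t)/\De$, and let $\overline B,\overline W'$ be the rescaled increments of $B,W'$ after $t$. With $Z=Z^{n,\ka}$, define
\[
\xi_u=\frac{J^*(Z_s-Z_t)}{\sqrt\De},\qquad\zeta_u=\frac{\varphi_s}{\sqrt\De},\qquad\chi_u=\frac{P^*(Z_s-Z_t)}\De,
\]
all stopped at $\bar\tau$, and put $V=(\xi,\zeta,\chi)$. We have $P^*=\Pi+\varphi J^*$ and $\Pi\sigma^l=0$. So before $\bar\tau$,
\begin{equation}\label{system}
\begin{aligned}
d\xi&=\textstyle\sum_lJ^*\sigma^l\,d\overline B^l+\sqrt\De\,J^*b\,du+\sqrt{\ka\De}\,J^*\ws\,d\overline W',\\
d\zeta&=\textstyle\sum_l\varphi^l\,d\overline B^l+\sqrt\De\,\big(\Pi\mu J-\sum_l\varphi^lg^l\big)g^{-1}du,\\
d\chi&=\zeta\,d\xi+d\psi,\qquad d\psi=\Pi b\,du+\sqrt\ka\,\Pi\ws\,d\overline W' .
\end{aligned}
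\end{equation}
By \eqref{bounds} and \eqref{coef}, the diffusion coefficients of $(\xi,\zeta,\psi)$ are bounded, and so is $\theta_u=\vartheta(\Te_s)$. The total variation of the drift of $(\xi,\zeta)$ is at most $K(\sqrt{\De/y}+\sqrt\A)\le K$. Hence all conditional moments of $\sup_u\|V_u\|$ are bounded, uniformly over regular blocks.

On regular blocks we set
\[
\TF^\ka_i=\det\Lambda\ \Phi^\ka(V)\quad(\ka=1,2),\qquad\TF^0_i=\frac{\det\Lambda}{2d}\int_0^{\bar\tau}\Ga^0(\theta_u)\,du .
\]
On the other blocks we set $\TF^\ka_i=0$. Then
\begin{equation}\label{momF}
\E_i|\TF^\ka_i|^q\le K_q\,y_i^q .
\end{equation}
On good blocks $\TF^\ka_i=F^\ka_i$. For $\ka=1,2$ this is a change of basis, and for $\ka=0$ it follows from \eqref{normal}. By H\"older's inequality, \eqref{momF} and \eqref{act2},
\[
\E\sum_i\TF^\ka_i1_{\{\tau_i<t_{i+1}\}}\le K\sum_yy\,\De^{-1/4}\Big(\sum_i\PP(\tau^y_i<t_{i+1})\Big)^{3/4}\le K\De^{-1/4},
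\]
where $y$ runs over the powers of $2$ in $(\De/2,K]$. Together with Lemma \ref{key}, this gives
\begin{equation}\label{replace}
\sqrt\De\sum_i|F^\ka_i-\TF^\ka_i|\toop0,\qquad\ka=0,1,2 .
\end{equation}

Fix $\ep\in(0,1)$. Block $i$ is an \emph{$\ep$-block} if $\la_r(c_{t_i})>\ep$. For large $n$, such a block is regular. On it, $\|J\|$ and $\alpha$ are at most $K_\ep$, and the fourth moment of the increments of $c$ gives
\begin{equation}\label{rare}
\PP_i(\tau_i<t_{i+1})\le K_\ep\De^2 .
\end{equation}

For a progressive process $Y$ in $L^2(\PP\otimes ds)$, let $Y^n_i$ be its average over block $i-1$, with $Y^n_0=0$. Then
\begin{equation}\label{step}
\sum_i\E\int_{t_i}^{t_{i+1}}\|Y_s-Y^n_i\|^2ds\to0 .
\end{equation}
Under (C2) the processes $b,\sigma^l,w^l$ are c\`adl\`ag. For them we then take $Y^n_i=Y_{t_i}$ instead, and \eqref{step} still holds. Let $V^0$ be the model process given by
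\[
\xi^0=\sum_lJ^*(\sigma^l)^n_i\,\overline B^l,\qquad\zeta^0=\sum_lP^*(w^l)^n_iJ\,\overline B^l,\qquad\psi^0_u=P^*b^n_i\,u+\sqrt\ka\,P^*\ws\overline W'_u,
\]
and let $\theta^0$ be its parameter.

On $\ep$-blocks, the terms of \eqref{system} which carry a factor $\sqrt\De$ have coefficients at most $K_\ep\sqrt\De$. The other coefficients of $(\xi,\zeta,\psi)$ are bounded Lipschitz functions of $(c_s,b_s,\sigma_s,w_s)$. So \eqref{rare}, \eqref{step} and the Burkholder--Davis--Gundy inequality give, for each $q\ge2$,
\begin{equation}\label{couple}
\De\,\E\sum_{\ep\text{-blocks}}\Big(\sup_u\|V_u-V^0_u\|^q+\int_0^{\bar\tau}\|\theta_u-\theta^0\|^q\,du\Big)\to0 .
\end{equation}

\noindent{\bf Proof of Theorem \ref{LLN}.} By \eqref{U} and \eqref{replace}, it suffices to show that the partial sums of $\De(\TF^\ka_i-\TF^0_i)$ tend to $0$ uniformly. By \eqref{momF}, the blocks which are not $\ep$-blocks contribute at most $K(\ep+\De)$ in $L^1$. On $\ep$-blocks, \eqref{rare} and \eqref{couple} allow us to replace $\TF^\ka_i-\TF^0_i$ by $\det\Lambda\,(\Phi^\ka(V^0)-\Ga^0(\theta^0))$. These are martingale differences with variance at most $K_\ep$. Apply Doob's inequality, and let $n\to\infty$ and then $\ep\to0$.

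Finally, $S(r)_T$ is finite by \eqref{mom}. It is positive on $\Omega^r_T$ by Lemma \ref{positive}. So $\wR(n,T)\toop r$ on that set. \qed

\subsection{The bias}

In this subsection and the next we assume (C2). Then $\theta^0=\vartheta(\Te_t)$ is bounded on regular blocks, and $\Ga_r(\Te_t)=\det\Lambda\,\Ga^0(\theta^0)$.

\begin{lem}\label{bias}
For $\ka=0,1,2$ we have $\ \sqrt\De\ \E\sum_{i\ {\rm regular}}\big|\E_i\TF^\ka_i-\Ga_r(\Te_{t_i})\big|\to0$.
\end{lem}

\proof {\bf 1)} \emph{An exact formula.} Let $\ka=1,2$. Let $C_u$ be the list of drift coefficients and covariance densities of $(\xi,\zeta,\psi)$ in \eqref{system}. Let $C(\theta)$ be the same list for the model process; it is linear in $\theta$. Call an entry \emph{odd} if it is a drift coefficient of $(\xi,\zeta)$ or a covariance between $(\xi,\zeta)$ and $\psi$, and \emph{even} otherwise. The odd entries of $C(\theta)$ vanish. By \eqref{system}, for $u<\bar\tau$,
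\begin{equation}\label{char}
C_u=C(\theta_u)+\sqrt\De\,o_u+O(\De/y),\qquad\|o_u\|\le K(y^{-1/2}+\sqrt\alpha),
\end{equation}
where $o_u$ has only odd entries.

The generator of $V$ is linear in $C_u$. It is built from the vector fields $\partial_\xi+\zeta^*\partial_\chi$, $\partial_\zeta$ and $\partial_\chi$. It strictly lowers the degree of polynomials, if $\xi$ and $\zeta$ have degree $1$ and $\chi$ has degree $2$. So the conditional expectation of $\Phi^\ka(V^0)$ given the past at time $u$ is $h_u(V^0)$, where $h_u(V)$ is a polynomial in $V_u$ and the $V_j$ with integer $j\le u$. Between consecutive integers, its coefficients are polynomials in $(u,\theta^0)$, and it solves the backward equation for $C(\theta^0)$. It\^o's formula for $h_u(V)$ gives
\begin{equation}\label{backward}
\E_i\TF^\ka_i-\Ga_r(\Te_t)=\det\Lambda\ \E_i\int_0^{2d}\big\langle C_u1_{\{u<\bar\tau\}}-C(\theta^0),\,Q_u(V)\big\rangle\,du .
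\end{equation}
Here $Q_u$ is a vector of polynomials of the same kind, with bounded coefficients.

The function $\Phi^\ka$, and hence $h_u$, is invariant under $(\xi,\zeta,\chi)\mapsto(-\xi,-\zeta,\chi)$. Under this map the first two vector fields change sign and the third does not. So the entries of $Q_u$ paired with even entries of $C$ are invariant, and those paired with odd entries change sign. Replacing $\overline B$ by $-\overline B$ acts on $V^0$ through the same map. Therefore
\begin{equation}\label{parity}
\E_i\,Q^{\rm odd}_u(V^0)=0,\qquad\E_i\big(\overline B^l_u\,Q^{\rm even}_u(V^0)\big)=0 .
\end{equation}

For $\ka=0$ the integrand in \eqref{backward} is replaced by $(\Ga^0(\theta_u)1_{\{u<\bar\tau\}}-\Ga^0(\theta^0))/2d$. Up to an error $O(\|\theta_u-\theta^0\|^2+1_{\{u\ge\bar\tau\}})$, this is linear in $\theta_u-\theta^0$, with a bounded coefficient known at time $t$. Such a coefficient satisfies the second identity in \eqref{parity}. So the estimates below also cover $\ka=0$. We write $\Upsilon$ for any variable whose conditional moments are all bounded.

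{\bf 2)} \emph{Regular blocks which are not $\ep$-blocks.} Let $\Xi_u$ be the first component of $\theta_u$. It is the sum over $l$ of the tensor squares of $(J^*\sigma^l,\varphi^l)$. Let $\Xi'_u$ be the same sum with $P^*w^lJ$ in place of $\varphi^l$. Then $\Xi'_u$ is linear in $a_s$, and $\Xi'_0=\Xi_0$. By \eqref{bounds}, $\|\Xi'_u-\Xi_0\|\le K\delta_i/y$. Moreover,
\[
\varphi^l-P^*w^lJ=\varphi^l(I-g)-\sqrt\De\,\zeta g^l .
\]
So \eqref{coef} gives $\|\Xi_u-\Xi'_u\|\le K(\rho+\|\zeta\|\sqrt{\De\alpha}+\|\zeta\|^2\De\alpha)$. Also $\|\Pi-P^*\|\le K\|\zeta\|\sqrt{\De/y}$. Since $\int_0^{\bar\tau}\De\alpha\,du=\A\le1$, we obtain from \eqref{char} that
\[
\int_0^{\bar\tau}\|C_u-C(\theta^0)\|\,du\le\Upsilon\big(\rho+\sqrt\A+\sqrt{\De/y}+\delta_i/y\big).
\]
Insert this in \eqref{backward}, and use the Cauchy--Schwarz inequality, \eqref{act1} and $\det\Lambda\le Ky$. We get
\begin{equation}\label{small}
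|\E_i\TF^\ka_i-\Ga_r(\Te_t)|\le K\big(y\,(\E_i\A)^{1/2}+\sqrt{y\De}+(\E_i\delta_i^2)^{1/2}\big).
\end{equation}

On the blocks under consideration $y\le2\ep$. By Cauchy--Schwarz and \eqref{act2}, the blocks with a given value of $y$ contribute at most $Ky\,\De^{-1/2}y^{-1/2}$ to the expected sum of the first term. Summing over the powers of $2$ below $2\ep$ gives $K\sqrt{\ep/\De}$. The second term obeys the same bound.

Let $k_n$ be the number of these blocks. By \eqref{osc}, the third term contributes at most $K(\E k_n)^{1/2}$. By \eqref{act2}, the expected number of regular blocks which are not good is at most $K\De^{-3/4}$. On the good ones among our $k_n$ blocks, \eqref{compare} and \eqref{bounds} give $0<\la_r(c_s)\le K\ep$ throughout. Hence
\[
\De\,\E k_n\le K\De^{1/4}+K\,\E\int_0^T1_{\{0<\la_r(c_s)\le K\ep\}}\,ds .
\]
The last integral tends to $0$ with $\ep$. So the contribution of these blocks to the sum in the lemma vanishes as $n\to\infty$ and then $\ep\to0$.

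{\bf 3)} \emph{The $\ep$-blocks.} Constants may now depend on $\ep$. We must show that the expected sum of the absolute values of \eqref{backward} is $o(\De^{-1/2})$. By \eqref{rare}, inserting or removing the indicator of $\{u<\bar\tau\}$ costs $O(\De)$ per block. So does the last term of \eqref{char}. These errors are negligible.

The vector $o_u$ is a bounded Lipschitz function of $(\Te_s,\mu_s)$. By \eqref{step} and \eqref{couple}, at a total cost $o(\De^{-1/2})$, we can replace it by its value at $(\Te_t,\mu^n_i)$, and $Q_u(V)$ by $Q_u(V^0)$. The resulting term vanishes by the first identity in \eqref{parity}.

It remains to treat $\langle C(\theta_u)-C(\theta^0),Q_u(V)\rangle$, which involves only $Q^{\rm even}_u$. The formulas \eqref{frame} define a smooth map $\vartheta$ on the convex set where $\|J^*cJ-I\|\le1/2$. Its first two derivatives are bounded when $\Te$ is bounded. So $\theta_u-\theta^0=\vartheta'(\Te_t)(\Te_s-\Te_t)+O(\delta_i^2)$. We use the decomposition \eqref{dec}.

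Let $v_i$ be the variation of $A$ on block $i$. The variables $\delta_i^2+v_i$ are bounded, and their expected sum is bounded. H\"older's inequality gives
\[
\sum_i\E\big((\delta_i^2+v_i)\Upsilon\big)\le K\sum_i\big(\E(\delta_i^2+v_i)\big)^{3/4}\le K\De^{-1/4}.
\]
The increments of $\Te''$ contribute $o(\sqrt\De)$ per block, uniformly. We are left with terms of the form
\[
\E_i\big((M_s-M_t)\,Q^{\rm even}_u(V)\big).
\]
Since $\sum_i\E\|M_{t_{i+1}}-M_{t_i}\|^2\le K$, the Cauchy--Schwarz inequality and \eqref{couple} allow us to replace $V$ by $V^0$, at a total cost $o(\De^{-1/2})$.

Write $M=M_0+\int m\,dB+M^\perp$, with $m\in L^2(\PP\otimes ds)$ and $M^\perp$ orthogonal to $B$. By independence, $M^\perp$ is also orthogonal to $W'$. The variable $Q_u(V^0)-\E_iQ_u(V^0)$ is a stochastic integral with respect to $(B,W')$, so $M^\perp$ contributes nothing. By \eqref{step}, we can replace $m$ by $m^n_i$, again at a total cost $o(\De^{-1/2})$. The resulting term vanishes by the second identity in \eqref{parity}. \qed

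\subsection{Proof of Theorem \ref{CLT} and Corollary \ref{feasible}}

For every block, let $\BF^\ka_i$ be the variable $\BF^\ka(\Te_{t_i})$ realized with $(x,\eta)=a_{t_i}^{1/2}\overline B$ and with $\overline W'$. Its conditional mean is $\Ga_i=\Ga_r(\Te_{t_i})$. On $\ep$-blocks, $\BF^\ka_i=\det\Lambda\,\Phi^\ka(V^0)$. Use \eqref{rare} and \eqref{couple} on these blocks, and \eqref{mom} and \eqref{momF} on the others. Letting $\ep\to0$, we get
\begin{equation}\label{L2}
\De\sum_i\E\big(|\TF^\ka_i-\BF^\ka_i|^2+|\TF^0_i-\Ga_i|^2\big)\to0 .
\end{equation}
Put $e_i=\TF^\ka_i-\TF^0_i-(\BF^\ka_i-\Ga_i)$. By \eqref{L2} and Doob's inequality, the partial sums of $\sqrt\De\,(e_i-\E_ie_i)$ tend to $0$ uniformly. By Lemma \ref{bias}, so do those of $\sqrt\De\,\E_ie_i$. In view of \eqref{U} and \eqref{replace}, it suffices to prove the theorem for the partial sums of
\[
\xi^n_i=2d\sqrt\De\,\big(\BF^\ka_i-\Ga_i\big)_{\ka=1,2}.
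\]

We use the stable limit theorem for martingale arrays, see \cite[Theorem IX.7.28]{JS} or \cite[Theorem 2.2.15]{JPr}. It applies to conditionally centered variables attached to the blocks, under three conditions:
\begin{itemize}
\item the sums of their conditional covariance matrices converge in probability to a continuous process;
\item the sums of their conditional fourth moments tend to $0$;
\item they are conditionally uncorrelated with the increments of $(B,W')$, and with those of every bounded martingale orthogonal to $(B,W')$.
\end{itemize}
The partial sums then converge stably to a conditionally centered Gaussian martingale with that covariance.

The variables $\xi^n_i$ are even in $\overline B$, so they are uncorrelated with the increments of $B$. They are stochastic integrals with respect to $(B,W')$, so they are uncorrelated with orthogonal martingales. They may be correlated with $W'$. Let $\pi(\Te)$ be the covariance of $(\BF^1(\Te),\BF^2(\Te))$ with $\overline W'_{2d}$. Then
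\[
\xi^n_i-\pi(\Te_{t_i})(W'_{t_{i+1}}-W'_{t_i})
\]
satisfies the third condition. It satisfies the second by \eqref{mom}.

The functions $\pi(\Te_s)$, $\Ga'_r(\Te_s)$ and $\Ga''_r(\Te_s)$ are bounded, and continuous at every continuity point $s$ of $\Te$. If $r_s=r$, this holds because they are polynomials in $(\Te,c^+)$. If $r_s<r$, it follows from \eqref{mom}. So the first condition holds, with limit \eqref{cov} minus $\int_0^t\pi\pi^*(\Te_s)\,ds$. Also, the partial sums of the subtracted terms converge uniformly in probability to $\int\pi(\Te_s)\,dW'_s$.

The partial sums of $\xi^n_i$ therefore converge stably to the sum of this integral and a conditionally Gaussian martingale. Given $\f$, the two are independent centered Gaussian martingales, and their covariances add up to \eqref{cov}. Theorem \ref{CLT} is proved.

On $\Omega^r_T$ we have
\begin{equation}\label{delta}
\wR(n,T)-r=\log_2\frac{S(r)_T+\sqrt\De\,U(r)^{n,1}_T}{S(r)_T+\sqrt\De\,U(r)^{n,2}_T}
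=\sqrt\De\ \frac{U(r)^{n,1}_T-U(r)^{n,2}_T}{S(r)_T\log2}+o_\PP(\sqrt\De),
\end{equation}
and
\[
V(n,T)=\frac{4d^2\De\sum_i\big(F^1_i-2^{\wR(n,T)-r}F^2_i\big)^2}{(\De^{r-d}S^{n,1}_T\log2)^2}.
\]
By \eqref{replace} and \eqref{L2}, $\De\sum_i(F^\ka_i-\BF^\ka_i)^2\toop0$. By \eqref{mom}, Doob's inequality and the convergence of Riemann sums,
\[
2d\De\sum_i(\BF^1_i-\BF^2_i)^2\toop2\int_0^T(\Ga'_r-\Ga''_r)(\Te_s)\,ds,
\]
and $\De\sum_i(\BF^2_i)^2$ is bounded in probability. This gives the limit of $V(n,T)$, which is positive by Lemma \ref{positive}. By \eqref{cov}, it is the conditional variance of the limit of $(\wR(n,T)-r)/\sqrt\De$ in \eqref{delta}. The corollary follows. \qed

\subsection{Proof of Propositions \ref{sharp} and \ref{jumps}}

For Proposition \ref{sharp}, choose a subsequence $(h_k)$ of $(\De_n)$ with $h_1\le(1\wedge T)/16d$ and $h_{k+1}\le h_k^2$. We work along it, with $\De=h_k$.
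\medskip

\noindent{\bf Proof of Proposition \ref{sharp} a).} Choose $\nu$ with $2/d<1-\nu<1/p$; then $\nu>1/2$. Let $\phi(x)=\max(0,\min(x,1-x))$, let $(e_j)$ be the canonical basis, and put
\[
c_t=\sum_{k\ge1}\sum_{j=1}^dh_k^\nu\,\phi(t/h_k-2d-j+1)\,e_je_j^* .
\]
The bumps have supports with disjoint interiors, so $R_T=1$. The function $c$ is $\nu$-H\"older, and $\int\|c'\|^p\le K\sum_kh_k^{1-p(1-\nu)}<\infty$.

The matrix in $f^{n,\ka}_i$ has independent centered Gaussian entries. In block $1$ with $\ka=1$, the diagonal entries have variance $\De^\nu/4+\De$, and the others have variance $\De$. So $\De^{-d\nu}f^{n,1}_1$ converges in law to an a.s.\ positive variable. Thus $\De^{1+d\nu}/S^{n,1}_T$ is bounded in probability.

We bound $\E f^{n,2}_i$ by Hadamard's inequality, applied to columns or to rows.
\begin{itemize}
\item In block $0$ only the first column meets a bump, so $\E f^{n,2}_0\le K\De^{d-1}$.
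\item In block $1$ the last $[d/2]$ columns meet no bump, so $\E f^{n,2}_1\le K\De^{d\nu+(1-\nu)[d/2]}$.
\item A later block meets at most two bumps. If it meets two, then $c$ vanishes at some point of the block, and $\|c\|\le K\De^\nu$ on it. Hence $\E f^{n,2}_i\le K(\De^{d-1}+\De^{d-2+2\nu})\le K\De^{d-1}$.
\end{itemize}
Since $d-1>1+d\nu$, we get $\E S^{n,2}_T=o(\De^{1+d\nu})$. So $S^{n,2}_T/S^{n,1}_T\toop0$. \qed

\noindent{\bf Proof of Proposition \ref{sharp} b).} Take $b_t=2+\sum_k\sqrt{h_k}\,\sin(\pi t/h_k)$. This lacunary series is $\frac12$-H\"older, and $b\ge1$. Let $b'_i$ and $b''_i$ be the averages of $b$ over the first half of block $i$ and over the whole block. Then
\[
F^1_i=(b'_i+\eta_i)^2,\qquad F^2_i=\big(b''_i+(\eta_i+\eta'_i)/\sqrt2\,\big)^2,
\]
where all $\eta_i,\eta'_i$ are independent standard normal variables.

The $k$-th term of the series contributes $(2/\pi)\sqrt\De$ to $b'_i-b''_i$. The other terms together contribute $o(\sqrt\De)$, uniformly in $i$. Therefore
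\[
2\sqrt\De\sum_i\E(F^1_i-F^2_i)\to\frac4\pi\int_0^Tb_s\,ds>0 .
\]
By Lyapunov's theorem, $U(0)^{n,1}_T-U(0)^{n,2}_T$ is asymptotically normal, with this mean and with variance $4\int_0^T(\Ga'_0-\Ga''_0)(\Te_s)\,ds$. By the law of large numbers, $V(n,T)$ has the limit stated in Corollary \ref{feasible}. Here $S(0)_T+\sqrt\De\,U(0)^{n,\ka}_T\toop S(0)_T$, so the first equality in \eqref{delta} gives the claim. \qed

\noindent{\bf Proof of Proposition \ref{jumps}.} Let $\widehat F^\ka_i$ be the analogue of $F^\ka_i$ for $X+\mathcal J$. Let $v_i$ be the variation of $\mathcal J$ on block $i$, and $D=\max_iD_i$. We have
\[
\sum_i\big(1\wedge(v_i/\De)\big)\le\De^{-\beta}\sum_iv_i^\beta\le\De^{-\beta}\sum_{s\le T}\|\De\mathcal J_s\|^\beta=O_\PP(\De^{-\beta}).
\]
Let $Y=[Y^j]_{j\le d}$ and $N$ be taken at time $t_{i+1}$. The jumps add to $Y$ a matrix $E$ with $\|E\|\le Kv_i/\sqrt\De$. Since $N\ge\De+YY^*$, we have $\|N^{-1/2}Y\|\le K$ and $\|N^{-1/2}E\|\le Kv_i/\De$. Factoring out $\det N$, we get
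\[
|\widehat F^\ka_i-F^\ka_i|\le KD\,v_i/\De\qquad\text{if }v_i\le\De .
\]
With probability tending to $1$, fewer than $[\De^{-\nu}]$ blocks have $v_i>\De$. On that event, every retained block has $\widehat F^1_i+\widehat F^2_i\le KD$. By Lemma \ref{key}, for every $\delta>0$,
\[
\sum_i\big|\widehat F^\ka_i1_{\{i\text{ retained}\}}-F^\ka_i\big|=O_\PP(D\,\De^{-\nu})=O_\PP(\De^{-\nu-\delta}).
\]
This is $o_\PP(\De^{-1})$, which preserves Theorem \ref{LLN}. If $\nu<1/2$, it is $o_\PP(\De^{-1/2})$. It can then be absorbed in \eqref{replace} at time $T$, and the proof of Corollary \ref{feasible} applies unchanged. \qed

\end{document}
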